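\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\inw}{in}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\GGm}{\mathbb G_m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\title{Smooth and singular initial degenerations of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

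\begin{document}
\maketitle

\begin{abstract}
We prove that, in characteristic $0$, all initial degenerations of the open Grassmannian $\Gr_0(d,n)$ are smooth when $(d-2)(n-d-2)\le 4$. In particular, $\Gr_0(4,8)$ and $\Gr_0(3,9)$ are sch\"on. We also construct singular initial degenerations of $\Gr_0(4,10)$ and $\Gr_0(5,10)$. Together with work of Corey and Luber, this decides whether $\Gr_0(d,n)$ is sch\"on for all pairs except $(3,10)$, $(3,11)$, $(4,9)$ and their duals. No computer calculation is used.
\end{abstract}

\section{Introduction}

For $2\le d\le n-2$, let $\Gr_0(d,n)$ be the intersection of the Grassmannian with the dense torus of its Pl\"ucker space. A subvariety of a torus is \emph{sch\"on} if each of its initial degenerations is smooth \cite{Tevelev,HelmKatz}. We study the question of which $\Gr_0(d,n)$ are sch\"on.

The answer is positive for $d=2$ by Tevelev \cite{Tevelev}, for $(3,6)$ by Luxton \cite{Luxton}, for $(3,7)$ by Corey \cite{Corey}, and for $(3,8)$ by Corey and Luber \cite{CL1}. The initial degenerations of $\Gr_0(3,7)$ are also irreducible, but this already fails for $(3,8)$. In the other direction, Corey and Luber \cite{CL2} show that $\Gr_0(3,12)$ is not sch\"on. They are left with $18$ undecided pairs with $d\le n/2$, and ask which of these are sch\"on. We settle $15$ of them.

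\begin{theorem}\label{thm:A}
If $(d-2)(n-d-2)\le4$, then every initial degeneration of $\Gr_0(d,n)$ is smooth. In particular, $\Gr_0(4,8)$ and $\Gr_0(3,9)$ are sch\"on.
\end{theorem}

The proofs in \cite{Corey,CL1} embed $\inw_w\Gr_0(d,n)$ into a limit of thin Schubert cells. They then check by computer, cone by cone, that the limit is smooth and that the embedding is an isomorphism. For $(3,9)$ the limit can be too large, because of Pappus's theorem \cite[Example~8.2]{Corey}.

We work instead near a single point of the Grassmannian, the one attached to the cell of the matroid subdivision that contains the barycenter of the hypersimplex. Smoothness follows if every linear relation among the differentials of the small Pl\"ucker coordinates comes from an actual identity (Section~\ref{sec:criterion}). A Hermitian inequality, which holds exactly in the range of Theorem~\ref{thm:A}, restricts these relations severely. They come from three-term Pl\"ucker relations and a few incidence theorems (Sections~\ref{sec:connected} and~\ref{sec:sums}). This also gives a proof by hand that $\Gr_0(3,7)$ and $\Gr_0(3,8)$ are sch\"on.

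Theorem~\ref{thm:A} applies to the moduli spaces of eight planes in $\PP^3$ and of nine lines in $\PP^2$ in general position, since they differ from $\Gr_0(4,8)$ and $\Gr_0(3,9)$ by a torus factor. By \cite[Theorem~1.5]{LuxtonQu} and \cite[Theorem~1.4]{Tevelev}, any fan supported on the tropicalization of either space gives a compactification with toroidal singularities and globally generated log canonical bundle.

In Section~\ref{sec:higher} we show that Theorem~\ref{thm:A} is nearly sharp.

\begin{theorem}\label{thm:B}
If $(d-2)(n-d-2)\ge7$, then $\Gr_0(d,n)$ has a singular initial degeneration.
\end{theorem}

\noindent The case $d=3$ is due to Corey and Luber. The remaining cases follow from two new examples, in $\Gr_0(4,10)$ and $\Gr_0(5,10)$. We do not decide the pairs $(3,10)$, $(3,11)$ and $(4,9)$.

\subsection*{Conventions}
The ground field is algebraically closed of characteristic $0$. All initial degenerations of $\Gr_0(d,n)$ are defined over $\mathbb Q$, so we take it to be $\CC$. We set $R=\CC[[t]]$ and $\KK=\CC(\!(t)\!)$, and a bar over a function or a point denotes reduction modulo $t$. The indicator vector of $\lambda\subset[n]$ is $e_\lambda$. We abbreviate $T\cup\{j\}$ to $Tj$.

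\section{Preliminaries}

\subsection{Initial degenerations}
For an integral weight vector $w$, let $\cX_w$ be the spectrum of the $R$-algebra of functions on $\Gr_0(d,n)_\KK$ generated by all $t^{w_\mu-w_\lambda}p_\lambda/p_\mu$. It is flat over $R$, with special fiber $\inw_w\Gr_0(d,n)$, and all initial degenerations arise this way. By flatness, any closed point of the special fiber lies on a section once $t$ is replaced by a suitable root. See \cite{MS} for background.

\begin{lemma}\label{lem:monotone}
If $\Gr_0(d,n)$ has a singular initial degeneration, then so do $\Gr_0(d,n+1)$ and $\Gr_0(d+1,n+1)$.
\end{lemma}

\begin{proof}
By duality it suffices to treat $(d,n+1)$. Write the new column as $\sum_{i\le d}y_iv_i$, so that $p_{T\cup\{n+1\}}=\sum_i\pm y_ip_{Ti}$. Give $y_i$ weight $im$ with $m\gg0$. Each of these sums then has a unique term of least weight, and we use these weights to extend $w$. The new model is obtained from $\cX_w\times\GGm^d$ by inverting functions that are units modulo $t$. Its special fiber is $\inw_w\Gr_0(d,n)\times\GGm^d$.
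\end{proof}

\subsection{Stresses}
We view $V\in\Gr(d,n)$ as a configuration of vectors $v_1,\dots,v_n\in V^*$ and use matroid terminology as in \cite{Oxley}. Its matroid polytope is $Q_V$. The \emph{corank} of a $d$-set is $d$ minus its rank. Two $d$-sets are \emph{adjacent} if they share $d-1$ elements. A member of a family of $d$-sets is \emph{isolated} if it is adjacent to no other member, and the family is \emph{sparse} if all members are isolated. The isolated nonbases are the \emph{circuit-hyperplanes}.

A \emph{stress} at $V$ is a relation $\sum c_\lambda\,dp_\lambda=0$ at $V$, where $\lambda$ ranges over nonbases. A nonzero linear relation is \emph{minimal} if its support is minimal. If $\lambda$ has corank one, then $dp_\lambda=r_\lambda\otimes h_\lambda$, that is,
\[
dp_\lambda(\dot v)=h_\lambda\Big(\sum_i r_\lambda(i)\dot v_i\Big).
\]
Here $r_\lambda$ is the linear relation among the $v_i$ with $i\in\lambda$, and $h_\lambda$ is an equation of their span. Two adjacent sets of corank one are \emph{twins} if their differentials are proportional.

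A \emph{pencil} is the family of all sets of corank one that contain a given $(d-1)$-set $T$ of rank $d-2$, or that lie in a given $(d+1)$-set $H$ of rank $d-1$. The two kinds are dual. By submodularity, two adjacent sets of corank one lie in a common pencil. They lie in two common pencils exactly when they are twins. The differentials in a pencil span a plane, and any three members satisfy a Pl\"ucker relation
\begin{equation}\label{eq:three}
p_{\mu*\nu}\,p_\lambda=\pm p_{\lambda*\nu}\,p_\mu\pm p_{\lambda*\mu}\,p_\nu,
\end{equation}
where $\lambda*\mu$ has corank one if $\lambda,\mu$ are twins and is a basis otherwise. For the pencil of $T$, take $(Tj)*(Tk)=Sjk$ with $S$ a basis of $T$.

\subsection{Incidence theorems}
We call the following sparse families \emph{classical}.
\begin{itemize}[noitemsep]
\item[(P)] For $(3,9)$: the triples of three partitions of $[9]$, where triples from different partitions meet in one element.
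\item[(B)] For $(4,8)$: the six unions of two out of four disjoint pairs.
\item[(M$_\tau$)] For $(4,8)$: the sets $(A\setminus a_k)\cup b_k$ and $(B\setminus b_k)\cup a_{\tau(k)}$, where $A=\{a_1,\dots,a_4\}$ and $B=\{b_1,\dots,b_4\}$ are disjoint, and $\tau$ is $\mathrm{id}$ or $(12)(34)$.
\end{itemize}
These belong to the theorem of Pappus, the bundle theorem, the theorem of M\"obius, and the matroid $P_8^=$ of \cite{Oxley}. We need them in the following form.

\begin{lemma}\label{lem:incidence}
Each classical family has a member $\lambda_0$ with the following property. In any configuration over a field in which all other members are circuit-hyperplanes, $\lambda_0$ is a nonbasis.
\end{lemma}

\begin{proof}
Case (P) is Pappus's theorem. In (B), omit the union of the last two pairs. The third line meets the first two and is not in their plane, so it passes through their common point. So does the fourth.

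In (M$_\tau$), omit a set of the second kind. Then $A$ is a basis, and the matrix $Y$ expressing $B$ in it has zeros exactly on the diagonal. The sets of the second kind correspond to the cofactors in the positions $(\tau(k),k)$. If $\tau=\mathrm{id}$, such a cofactor vanishes when $Y_{ij}Y_{jk}Y_{ki}/(Y_{ji}Y_{kj}Y_{ik})=-1$. The product of these ratios over the oriented faces of a tetrahedron is $1$, so three conditions imply the fourth. If $\tau=(12)(34)$, let $m_{ij}$ be $Y_{ij}$ times its cofactor. All row and column sums of $(m_{ij})$ equal $\det Y$, so $m_{12}+m_{21}=m_{34}+m_{43}$.
\end{proof}

\section{A criterion for smoothness}\label{sec:criterion}

\begin{construction}\label{con:chart}
Let $V=\bigoplus V_I$, where $I\subset[n]$ ranges over the connected components of the matroid of $V$. We call these sets \emph{blocks}. Choose complements $W_I$ to $V_I$ in $\CC^I$. The graphs of linear maps $V\to\bigoplus W_I$ form an affine chart of $\Gr(d,n)$, with matrix coordinates $X_{IJ}\colon V_J\to W_I$. Give $X_{IJ}$ the \emph{weight} $\varepsilon_I-\varepsilon_J$, abbreviated to $IJ$. Then $p_\lambda$ is a homogeneous polynomial of weight $\sum_I(|\lambda\cap I|-\dim V_I)\varepsilon_I$.

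Let $\delta_{IJ}$, for $I\ne J$, be positive integers with $\delta_{IJ}\le\delta_{IK}+\delta_{KJ}$, and let $\delta_{II}=0$. Put $X_{IJ}=t^{\delta_{IJ}}x_{IJ}$, and let $\cU$ be the affine space over $R$ whose coordinates are the entries of the $x_{IJ}$. We call $\delta_{IJ}$ the degree of $x_{IJ}$. Write $p_\lambda=t^{\deg\lambda}f_\lambda$ with $f_\lambda\in\cO(\cU)$ not divisible by $t$. A set of weight $0$ has degree $0$. A set of weight $IJ$ has degree at least $\delta_{IJ}$, with equality if it has corank one. Every set of corank at most one has weight $0$ or some $IJ$.

Let $\omega_\lambda\ge0$ be integers that vanish on the bases of $V$, and put $w_\lambda=\deg\lambda+\omega_\lambda$. Then
\[
\cX=\Spec\cO(\cU)\big[(t^{-\omega_\lambda}f_\lambda)^{\pm1}\big]
\]
is an open subscheme of $\cX_w$. Indeed, the linear form defining the chart is a combination of Pl\"ucker coordinates of weight $0$, and each entry of $X_{IJ}$ is a combination of those of weight $IJ$. So $\cX$ is the locus in $\cX_w$ where this linear form is invertible.
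\end{construction}

From here to the end of Section~\ref{sec:sums}, $(d,n)$ is $(3,9)$ or $(4,8)$, so that $d^2/n=d-2$. Fix a closed point of an initial degeneration and a section $\xi$ through it. The barycenter $\frac dn\one$ lies in the relative interior of some cell of the regular subdivision of the hypersimplex induced by $w$. After adjoining a root of $t$ and translating by $(\KK^*)^n$, we may therefore assume that $\xi$ specializes in the Grassmannian to a point $V$ with $\frac dn\one$ in the relative interior of $Q_V$. Equivalently,
\begin{equation}\label{eq:stable}
\operatorname{rank}F\ge \tfrac dn|F|\quad\text{for all $F\subset[n]$, with equality exactly for unions of blocks.}
\end{equation}

Apply Construction~\ref{con:chart} with $\delta_{IJ}$ the length of a shortest path from $I$ to $J$, where a step $I\to J$ has length the least valuation of an entry of $X_{IJ}(\xi)$. Then $\xi\in\cU(R)$, the $x_{II}$ vanish at $\bar\xi$, and $\omega_\lambda$ is the valuation of $f_\lambda(\xi)$. A third block $K$ lies \emph{between} $I$ and $J$ if $\delta_{IJ}=\delta_{IK}+\delta_{KJ}$. If there is no such block, then $IJ$ is \emph{primitive}, and $x_{IJ}(\bar\xi)\neq0$.

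By \eqref{eq:stable}, a $d$-set $D$ of corank at least two has corank exactly two and is a union of blocks. Hence $p_D$ is a $2\times2$ determinant in the entries of the $X_{IJ}$ with $I\subset D$ and $J\not\subset D$. Any $\mu$ adjacent to $D$ has corank one. Choosing a basis $\beta$ adjacent to $\mu$ gives a Pl\"ucker relation
\begin{equation}\label{eq:D}
f_\beta f_D=\pm t^ef_\mu f_{\mu'}\pm t^{e'}f_\nu f_{\nu'},\qquad e,e'\ge0,
\end{equation}
in which $\mu',\nu,\nu'$ have corank one and $\nu,\nu'$ are adjacent to $\mu$.

Let $\Lambda=\xi^*\Omega_{\cU/R}$ and $\Omega=\xi^*\Omega_{\cX/R}$. The module $\Lambda$ is free, and $\Lambda\to\Omega$ becomes an isomorphism over $\KK$. Let $\Omega_s\subset\Omega$ be generated by $\Lambda$ and all $d(t^{-\min(s,\omega_\lambda)}f_\lambda)$. Thus $\Omega_0=\Lambda$, and $\Omega_s=\Omega$ for large $s$. For $s\ge1$ set
\[
N=\{\lambda\mid\omega_\lambda\ge s\},\qquad \gr=\Omega_s/\Omega_{s-1}.
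\]
The vector space $\gr$ is spanned by the classes $[\lambda]$ of $d(t^{-s}f_\lambda)$ for $\lambda\in N$. A linear relation at $\bar\xi$ among the $d\bar f_\lambda$, $\lambda\in N$, \emph{lifts} if the classes $[\lambda]$ satisfy it too.

\begin{proposition}\label{prop:criterion}
If every relation lifts, for every $s$, then $\inw_w\Gr_0(d,n)$ is smooth at the chosen point.
\end{proposition}

\begin{proof}
The hypothesis says that each map $\Omega_s/\Omega_{s-1}\to t^{-s}\Lambda/t^{1-s}\Lambda$ is injective. By induction on $s$, the module $\Omega$ embeds in $\Lambda\otimes\KK$, so it is free of rank $d(n-d)$. The cotangent space $\Omega/t\Omega$ therefore has the dimension of the special fiber.
\end{proof}

Fix $s$ from now on. The Leibniz rule gives the following. Suppose that
\[
\sum_{\lambda\in N}u_\lambda f_\lambda=g
\]
in the local ring of $\cU$ at $\bar\xi$, where $g=0$ or $g=t^ef_\mu f_\nu$ with $e\ge0$. Then $\sum u_\lambda(\bar\xi)[\lambda]=0$, unless $e=0$ and one factor of $g$, say $f_\nu$, is a unit. In that case $\mu\in N$, and the sum is $f_\nu(\bar\xi)[\mu]$. Indeed, $e+\omega_\mu+\omega_\nu\ge s$, so $d(t^{-s}g)$ lies in $\Omega_{s-1}$ as soon as $e+\omega_\mu$ and $e+\omega_\nu$ are positive. In particular:
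\begin{equation}\label{eq:ideal}
\parbox{0.82\textwidth}{A minimal relation lifts if one of the $f_\lambda$ in its support lies, near $\bar\xi$, in the ideal generated by the others.}
\end{equation}

\begin{lemma}\label{lem:pencil}
\begin{enumerate}[noitemsep]
\item If a pencil contains $\mu,\nu\in N$ that are not twins, then it is contained in $N$, and its classes are spanned by $[\mu]$ and $[\nu]$.
\item If $\lambda,\mu\in N$ are twins, then $[\lambda]$ is a nonzero multiple of $[\mu]$, modulo classes of corank one members of $N$ of smaller degree.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), let $\lambda$ be another member of the pencil. In (2), choose $\nu$ in a common pencil that is not a twin of $\mu$. In both cases $\mu*\nu$ is a basis. Divide \eqref{eq:three} by $t^{\deg\lambda}$. By the triangle inequality, no negative power of $t$ appears, and (1) follows. In (2), the last term is $t^ef_{\lambda*\mu}f_\nu$, and both of its sets are nonbases. If one factor is a unit, then its degree is positive. So if $e=0$, the other has degree less than $\deg\lambda$.
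\end{proof}

\noindent A pencil contained in $N$ is called \emph{full}.

\begin{lemma}\label{lem:classical}
A minimal relation lifts if its support $C$ is classical and no member of $C$ is adjacent to a corank one member of $N$.
\end{lemma}

\begin{proof}
Let $Z$ be the germ at $\bar\xi$ defined by the $f_\mu$ for $\mu\in C\setminus\{\lambda_0\}$. By minimality it is smooth over $R$, so it has a section congruent to $\xi$ modulo $t^s$. Hence $f_\nu|_Z\ne0$ for all $\nu\notin N$. This covers all sets of corank at most one that are adjacent to some $\mu\in C\setminus\{\lambda_0\}$. By \eqref{eq:D}, adjacent sets of corank two do not vanish on $Z$ either. Lemma~\ref{lem:incidence}, applied at the generic point of $Z$, gives $f_{\lambda_0}|_Z=0$. Now use \eqref{eq:ideal}.
\end{proof}

\section{Stresses of connected configurations}\label{sec:connected}

Our first lemma holds for all $d$, $n$ and $V$. Let $\Pi$ be the orthogonal projection of $\CC^n$ onto $V$. Its diagonal is the value of the moment map at $V$. So for any $a$ in the relative interior of $Q_V$, we may rescale the $v_i$ so that $\Pi$ has diagonal $a$ \cite{GGMS}. Write $\Pi=\operatorname{diag}(a)+\Pi'$ and $a(\lambda)=\sum_{i\in\lambda}a_i$, and let matrices act on $\wedge^d\CC^n$ by derivations.

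For a vector $c=(c_\lambda)$, let $\hat c\in\wedge^d\CC^n$ be its complex conjugate, and put $q(c)=\langle\Pi'\hat c,\hat c\rangle$. This is a sum over pairs of adjacent sets. The pair $\{Tj,Tk\}$ contributes at most $2|\Pi_{jk}||c_{Tj}||c_{Tk}|$ in absolute value.

\begin{lemma}\label{lem:inequality}
With this scaling, every stress $c$ satisfies
\[
q(c)+\sum_\lambda\big(a(\lambda)-d+2\big)|c_\lambda|^2\le0.
\]
If the support of $c$ is sparse, then $q(c)=0$. If in addition equality holds and $V$ is connected, then $\sum|c_\lambda|^2e_\lambda$ is a multiple of $\one$.
\end{lemma}

\begin{proof}
The operator $\Pi$ acts by $j$ on $\wedge^jV\otimes\wedge^{d-j}V^\perp$. Since $c$ is a stress, $\hat c$ is orthogonal to the summands with $j\ge d-1$. Thus $\langle\Pi\hat c,\hat c\rangle\le(d-2)|c|^2$, which is the stated inequality. Equality forces $\Pi\hat c=(d-2)\hat c$.

Put $b=\sum|c_\lambda|^2e_\lambda$. For sparse support, $\langle Y\hat c,\hat c\rangle=\sum_iY_{ii}b_i$ for every matrix $Y$. So $q(c)=0$. In the case of equality, take $Y$ to be the commutator of $\Pi$ with the matrix unit in position $(i,j)$. This gives $\Pi_{ji}(b_j-b_i)=0$, so $b$ is constant if $V$ is connected.
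\end{proof}

We return to the setting of Section~\ref{sec:criterion}. In the rest of this section $V$ is connected, and it is scaled so that all $\Pi_{ii}$ equal $\theta=d/n$. Then $q(c)\le0$ for every stress. By \eqref{eq:stable}, all nonbases have corank one. For $(3,9)$, at most two points coincide and at most five are collinear. For $(4,8)$, the points are distinct, at most three are collinear, and at most five are coplanar. A stress is \emph{local} if it is supported in one pencil.

\begin{lemma}\label{lem:isolated}
Let $N$ be any family of nonbases that contains every pencil in which it has two members that are not twins. Then any stress supported on $N$ is a sum of local stresses supported on $N$ and a stress supported on the isolated members of $N$.
\end{lemma}

\begin{proof}
Let $N'$ be the union of the full pencils. Choose one set from each connected component of the adjacency graph of $N$ that misses $N'$, and let $N''$ consist of these sets. Local stresses let us move a coefficient from a set to a twin, so we may assume that $c$ is supported on $N'\cup N''$. Subtracting an orthogonal projection, we may also assume that $c$ is orthogonal to the local stresses of all full pencils.

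Two adjacent members of $N'$ lie in a common full pencil. This needs proof only for twins $Tj,Tk$. For $(4,8)$, a set lies in at most one pencil of each kind, so it is clear. For $(3,9)$, suppose that neither $T$ nor $Tjk$ gives a full pencil. Then the line through $Tjk$ has a fifth point $l$, and $Tjl$ and $Tkl$ give full pencils. For $m\in T$, the sets $mjl$ and $mkl$ are not twins, so $mjk\in N$. Thus $Tjk$ gives a full pencil after all.

Let $c_T$ be the restriction of $c$ to the full pencil of $T$, and write $\hat c_T=(\wedge_{i\in T}e_i)\wedge h$ with $h\in\CC^{[n]\setminus T}$. Such a vector is a stress exactly when $h$ is orthogonal to $V\cap\CC^{[n]\setminus T}$. Our $h$ therefore lies in $V$, and $q(c_T)=\langle\Pi'h,h\rangle=(1-\theta)|c_T|^2$. Dually, $q(c_H)=\theta|c_H|^2$. Summing over the full pencils gives
\[
q(c)=(1-\theta)\sum_T|c_T|^2+\sum_H\Big(\theta|c_H|^2-\sum_{T\subset H}q(c_{T,H})\Big),
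\]
where $c_{T,H}$ is the restriction of $c$ to the two sets between $T$ and $H$. For fixed $H$ these pairs of sets are disjoint. Since $|\Pi_{jk}|\le\theta$, each bracket is nonnegative. As $q(c)\le0$, all $c_T$ vanish. Then so do all $c_{T,H}$, and hence all $c_H$. So $c$ is supported on $N''$.

Suppose that some $\lambda$ in the support has a twin $\mu\in N$. Moving its coefficient to $\mu$ gives a second stress $c'$ with sparse support. By Lemma~\ref{lem:inequality}, $|c_\lambda|^2e_\lambda-|c'_\mu|^2e_\mu$ is a multiple of $\one$, which is impossible.
\end{proof}

Put $\alpha_\lambda=e_\lambda-\theta\one$, so that $\langle\alpha_\lambda,\alpha_\mu\rangle=|\lambda\cap\mu|-d+2$. For a sparse family these numbers form a symmetric generalized Cartan matrix. We may therefore speak of the Dynkin diagram of the family, and of orthogonal sets.

We need two facts for $(4,8)$. First, a family of type $\tilde A_3$ can be labeled $5612,7823,5634,7841$. The sets orthogonal to it are $1234$, $5678$, and the eight sets made of $13$ or $24$, one of $5,6$, and one of $7,8$. They form a diagram $\tilde A_1+2\tilde A_3$, and the transposition $(78)$ exchanges its two copies of $\tilde A_3$. So up to relabeling there is one family of type $2\tilde A_3$, namely (M$_{(12)(34)}$).

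Second, $\tilde A_1$ is a pair of complementary sets. Three orthogonal such pairs form either (B) or the six faces of a cube. The sets orthogonal to the faces are the six diagonal planes and the two inscribed tetrahedra, which form $4\tilde A_1$. Adding any one of these four pairs gives a family containing (B) or (M$_{\mathrm{id}}$).

\begin{lemma}\label{lem:hyperplanes}
A minimal stress supported on circuit-hyperplanes has classical support.
\end{lemma}

\begin{proof}
Let $C$ be the support. A classical family of circuit-hyperplanes supports a stress. Otherwise all its members but $\lambda_0$ would define a smooth germ on which $dp_{\lambda_0}\ne0$, contrary to Lemma~\ref{lem:incidence}. So it suffices to show that $C$ contains a classical family.

By Lemma~\ref{lem:inequality}, $\sum|c_\lambda|^2\alpha_\lambda=0$. So each component of $C$ is an extended Dynkin diagram of type ADE, and the only relation among its $\alpha_\lambda$ is given by its positive marks $m_\lambda$ \cite[Chapter~4]{Kac}. It follows that the $e_\lambda$ in one component are linearly independent. Since $\sum m_\lambda e_\lambda=\theta(\sum m_\lambda)\one$, the Coxeter number $\sum m_\lambda$ is divisible by $n/d$. The ranks of the components add up to at most $n-1$.

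Every point lies in some member of $C$. Moving this point alone gives a relation among distinct hyperplanes, so it lies in at least three members. Thus $|C|\ge3n/d$.

Choose a nonzero cubic $g$ vanishing at all points if $d=3$, and independent quadrics $g,g'$ vanishing at all points if $d=4$. By Euler's formula there is a velocity $\dot v_i$ for which the $(d-2)$-form $\det(v_i,\dot v_i,\dots)$ equals $dg$, respectively $dg\wedge dg'$, at $v_i$. Let $\gamma_\lambda$ be the derivative of $p_\lambda$ when a single point $i\in\lambda$ moves with this velocity. We claim that it does not depend on $i$. We may take the vectors of $\lambda$ to be $e_1,\dots,e_{d-1},-\sum e_j$. On their span, $g=\kappa z_1z_2(z_1-z_2)$ if $d=3$. If $d=4$, then $g=\kappa_1z_2z_3+\kappa_2z_1z_3+\kappa_3z_1z_2$ with $\sum\kappa_j=0$, and similarly for $g'$. The last coordinate of the velocity is $-\kappa$, respectively $\kappa_3\kappa_2'-\kappa_2\kappa_3'$, at both $e_1$ and $e_2$. This proves the claim. It also shows that $\gamma_\lambda=0$ exactly when the span of $\lambda$ is a component of the cubic, or of a quadric in $\langle g,g'\rangle$. Since $c$ is a stress,
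\begin{equation}\label{eq:gamma}
\sum_{\lambda\in C}c_\lambda\gamma_\lambda e_\lambda=0.
\end{equation}

Let $d=3$. At most three $\gamma_\lambda$ vanish, so $C$ has at least two components by \eqref{eq:gamma}. Those of rank at most four are $\tilde A_2$ or $\tilde D_4$. If there is no $\tilde A_2$, then $C=2\tilde D_4$. The common point of the two central triples then lies in no third member, a contradiction. So $C$ contains three disjoint lines, and we may take $g$ to be their product. By \eqref{eq:gamma} there are two more components, one of which is $\tilde A_2$. The remaining members are among the six transversals of the resulting $3\times3$ grid. These transversals form $2\tilde A_2$, so $C$ contains (P).

Let $d=4$, and suppose that $C$ contains no classical family. Each component is $\tilde A_1$ or has rank at least three. If two have rank at least three, then one is $\tilde A_3$. So the two facts above show that all members outside a single component belong to at most two complementary pairs. Choose $\langle g,g'\rangle$ to contain the corresponding plane pairs. By \eqref{eq:gamma} all $\gamma_\lambda$ vanish, so each of the at least six planes of $C$ is a component of a quadric in $\langle g,g'\rangle$.

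No four of these planes share a line, as this would require ten points. So the quadrics have no common component and no common singular line. Three of them are reducible, so the four linear factors of two of them are dependent. Thus $\langle g,g'\rangle$ is the cone over a one-dimensional linear system of conics with smooth general member. It has exactly three singular members, and the planes of $C$ are the six planes spanned by four concurrent lines. These lines contain all eight points, and each plane contains four. Hence each line contains two points and $C$ is (B), a contradiction.
\end{proof}

\begin{lemma}\label{lem:cycles}
Suppose that a minimal stress $c$ has sparse support $C$ and is a sum of local stresses. Then $C$ is classical.
\end{lemma}

\begin{proof}
Let $d=4$. Form the graph whose vertices are the three-point lines and five-point planes, joined by inclusion. Each vertex has degree at most two. The vertices are the pencils, and each edge corresponds to the pair of twins common to its ends. Write $c=\sum c^F$, with one local stress for each vertex $F$.

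Collecting twins in $c^F$ gives a relation among at most three pairwise independent covectors. There is one for each edge at $F$, and at most one for a member of $C$ on no edge. Call $F$ active if this relation is nonzero. It then has three nonzero terms. If a member of $C$ were on an edge, then by sparseness both ends would be inactive, and its coefficient would vanish. So $c$ vanishes on the edges, and the active vertices form a union of cycles. By minimality they form one cycle $L_1,H_1,\dots,L_m,H_m$, with $H_k=L_k\cup L_{k+1}$ and $m\ge3$. The family $C$ consists of the sets $H_k\setminus(L_k\cap L_{k+1})$ and the sets $L_k\cup j_k$, where $j_k$ is the point outside $H_{k-1}\cup H_k$.

If $m=3$, the lines are concurrent and $C$ is (B). Otherwise note that two lines sharing an element span a five-point plane, so they are consecutive. Then $L_1\cup L_2\cup L_3$ has seven elements, so $L_4$ meets $L_1$ and $m=4$. Now $C$ has type $2\tilde A_3$.

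Let $d=3$. For each line $\ell$ with equation $h_\ell$, write $\sum_{\lambda\subset\ell}c_\lambda dp_\lambda=r_\ell\otimes h_\ell$. For a local stress, and hence for $c$, we have
\[
r_\ell=\sum_{T\subset\ell}\gamma_{\ell,T}\,r_T,\qquad\sum_{\ell\supset T}\gamma_{\ell,T}\,h_\ell=0,
\]
where $T$ denotes a parallel pair and $r_T$ its relation. A line contains at most two members of $C$. So a member $ijk$ with no parallel pair is accompanied by a member $i'j'k$, where $ii'$ and $jj'$ are parallel pairs. Both coefficients $\gamma_{\ell,T}$ of such a line are nonzero.

If some $\gamma_{\ell,T}$ is nonzero, then it is nonzero for at least three lines through $T$. At most one member of $C$ contains $T$, so two of these lines are of the kind just described. With nine elements, the only possibility is a triangle of three parallel pairs with one further point on each side. Thus $C$ consists of
\[
126,\ 1'2'6,\ 234,\ 2'3'4,\ 11'4,\ 22'5,\ 33'6,
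\]
together with either $1'35,13'5$ or $135,1'3'5$. The first option is (P). In the second, scale so that $v_{i'}=v_i$, and give $1',2',3'$ velocities proportional to $v_4,v_5,v_6$. Among the members of $C$, only $1'2'6$, $2'3'4$ and $1'3'5$ change. Their Jacobian determinant is $\pm2p_{246}p_{156}p_{345}\neq0$, so there is no stress with this support.
\end{proof}

\begin{proposition}\label{prop:connected}
If $V$ is connected, then every relation lifts.
\end{proposition}

\begin{proof}
Here $f_\lambda=p_\lambda$, and relations are stresses supported on $N$. The local ones lift by Lemma~\ref{lem:pencil}. By Lemma~\ref{lem:isolated}, it remains to treat a minimal stress $c$ supported on isolated members of $N$. Apply Lemma~\ref{lem:isolated} again, now to the family of all nonbases. It writes $c$ as a sum of local stresses plus a stress on circuit-hyperplanes. These two parts have disjoint supports, so one of them vanishes. By Lemmas~\ref{lem:hyperplanes} and~\ref{lem:cycles} the support of $c$ is classical, and Lemma~\ref{lem:classical} applies.
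\end{proof}

\section{Direct sums}\label{sec:sums}

Now suppose that $V$ is disconnected. By \eqref{eq:stable}, the ranks and sizes of its blocks form one of six types:
\[
\begin{array}{lll}
\text{(I)}\ (1,2)+(3,6), &\text{(II)}\ 2\cdot(2,4), &\text{(III)}\ (1,3)+(2,6),\\[2pt]
\text{(IV)}\ 2\cdot(1,2)+(2,4), &\text{(V)}\ 3\cdot(1,3), &\text{(VI)}\ 4\cdot(1,2).
\end{array}
\]
In types I--III we call the blocks $A$ and $B$, in this order. Again by \eqref{eq:stable}, a $(2,4)$-block is uniform, and at most two points of a $(2,6)$-block coincide. A $(3,6)$-block has distinct points, with no four collinear.

Let $\chi$ be $0$ or some $IJ$, and let $N_\chi$ consist of the members of $N$ of weight $\chi$. If $\lambda$ has weight $IJ$, then $\bar f_\lambda$ is a linear form in $x_{IJ}$, with coefficients depending on the diagonal matrices, plus a polynomial in coordinates of smaller degree. The second summand vanishes if $IJ$ is primitive. At $\bar\xi$, the $dx_{IJ}$-component of $d\bar f_\lambda$ is the differential $dp_\lambda$ at $V$.

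\begin{lemma}\label{lem:links}
There is a subset $G_\chi\subset N_\chi$ whose classes span those of $N_\chi$, modulo classes of corank one members of smaller degree, such that one of the following holds. Either $G_\chi$ supports no stress at $V$, or $\chi=IJ$ and $G_\chi=N_\chi$ is the support of a minimal stress and is one of the following sparse families, called \emph{links}.
\begin{itemize}[noitemsep]
\item Type I: the sets $A\cup ij$, or their complements, where $ij$ runs over a perfect matching of $B$.
\item Types II and V: the sets $(I\setminus i)\cup\pi(i)$, where $\pi$ is a bijection from $I$ to $J$ in type II, and to the third block in type V.
\item Type III: four triples in $B$, any two of which meet in one element.
\item Types IV and VI, with $|I|=|J|=2$: two sets $I\cup F$ and $I\cup F'$, where $F,F'$ partition the complement of $I\cup J$.
\end{itemize}
\end{lemma}

\begin{proof}
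We use Lemma~\ref{lem:pencil} throughout. Up to duality, the nonbases of weight $\chi$ have one of five shapes.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Weight $0$: an element of $A$, together with a collinear triple of $B$ in type I or a parallel pair of $B$ in type III. The other types have no nonbases of weight $0$.
\item $|I|=|J|=2$: the vertices of an octahedron in type IV, or of a square in type VI. All differentials are proportional.
\item Type I: the sets $A\cup ij$, with differentials given by the lines $ij$.
\item Type III, weight $BA$: the triples in $B$, with differentials given by their relations.
\item All other cases: a grid of sets $\lambda_{ij}$, adjacent along rows and columns, with differentials $y_i\otimes z_j$. The $y_i$ are pairwise independent vectors in a plane, and the $z_j$ are nonzero vectors in a plane. The grid has size $4\times4$, $3\times6$, $4\times2$, $3\times3$ in types II, III, IV, V.
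\end{enumerate}

Suppose first that all adjacent members of $N_\chi$ are twins, as is always so in (a) and (b). Let $G_\chi$ contain one set from each component of the adjacency graph. It is sparse. In (a) it supports no stress. For type III this is clear, and for type I it follows from Lemma~\ref{lem:inequality} applied to $V_B$ and its barycenter. A stress in (b) needs two opposite vertices, and in (c) it needs three disjoint pairs. In (e) it needs four members, or three members with parallel $z_j$. These occur only in types II and V respectively. In (d), triples containing different parallel pairs have independent relations, so a stress involves a triple without a parallel pair. Each of its elements lies in another triple of the support. So in all cases a stress involves one of the listed families. Every other set of weight $\chi$ is adjacent to two members of that family, and is therefore not in $N$.

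Now suppose that $N_\chi$ contains a full pencil. We find generators with independent differentials.

In (c), suppose that all pairs $1j$ belong to $N_\chi$. If every other member is a twin of one of them, two generators suffice. Otherwise we may assume that $23$ is a member and $1,2,3$ are not collinear. Then the pencils at $2$ and $3$ are full. For each further $j$, two of the lines $1j,2j,3j$ are distinct. So $12,13,23$ generate.

In (d), choose $F\subset B$ maximal such that $|F|\ge4$ and all triples in $F$ belong to $N$. If $1,2$ are not parallel and $12j\in N$ for all $j$ in a set $F'$, then every triple in $F'\cup\{1,2\}$ lies in $N$ and is generated by these. To see this, use the pencil of $12jk$, and then that of $1jkl$. Thus $|F|-2$ triples generate those in $F$. By maximality, any other member meets $F$ in a parallel pair or in a single element. In the first case it is a twin of a triple in $F$. In the second, $B\setminus F$ is a pair, say $56$. Two members $j56,k56$ are twins, or else $jk5\in N$. In the latter case $jk5$ is a twin of a triple in $F$, and it generates the pencil of $jk56$ together with $j56$. So one more generator suffices, and its relation is not supported on $F$.

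In (e), if no column is full, then $N_\chi$ is a single full row and two generators suffice. If a column is full, then each other member is a twin of a member of that column, or lies in a full row. With zero, one, or more such rows, we get two, three, or four independent generators.
\end{proof}

Let $G$ be the union of all $G_\chi$ and the set of isolated members of $N$ of corank two.

\begin{lemma}\label{lem:G}
The classes of $G$ span $\gr$. No member of a link is adjacent to a corank one member of $N$.
\end{lemma}

\begin{proof}
If $D\in N$ has corank two and is adjacent to $\mu\in N$, then \eqref{eq:D} expresses $[D]$ through classes of corank one. The first claim follows by induction on the degree.

Suppose that a member $\lambda$ of a link is adjacent to $\mu\in N$ of corank one. Their weights differ, so they are not twins and their pencil is full. Up to duality, $\lambda=Tj$ and $\mu=Tk$, with $j,k$ in different blocks. The contraction by $T$ has rank two and no coloops, so $j$ is parallel in it to another element $l$. Then $Tl\in N$ is a twin of $\lambda$, although the link is sparse.
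\end{proof}

It remains to show that each minimal relation supported on $G$ lifts. Fix one, with support $C$. If $C$ is a classical family made of links and sets of corank two, then it lifts by Lemmas~\ref{lem:classical} and~\ref{lem:G}.

For a link, let $\varphi$ be the combination of its $\bar f_\lambda$ whose coefficients are those of its stress. Thus $d\varphi$ has no $dx_\chi$-component. If $D\in G$ has corank two, then $N_{IJ}=\emptyset$ for all $I\subset D$ and $J\not\subset D$, since all sets of these weights are adjacent to $D$. We will also use that an automorphism of $\PP^1$ of finite order with derivative $1$ at a fixed point is the identity.

\begin{proposition}\label{prop:two}
In types I--III, the relation lifts.
\end{proposition}

\begin{proof}
Both $x_{AB}$ and $x_{BA}$ are nonzero at $\bar\xi$. If $D\in G$ has corank two, then $f_D$ is the determinant of one of them, and no other member of $G$ involves this matrix. So $D\notin C$. Comparing the $dx_{AB}$- and $dx_{BA}$-components, we see that our relation is a relation among the $d\varphi$ of at most two links and the differentials of $G_0$.

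In types I and II, a link is a square linear system of corank one, whose kernel is spanned by $x_\chi(\bar\xi)$. So $d\varphi$ is a nonzero multiple of the differential of its determinant.

\emph{Type II.} Up to a unit, this determinant is the difference between the cross-ratios of $A$ and $B$, ordered by $\pi$. So the relation involves both links, and the graphs of the two resulting automorphisms of $\PP^1$ are tangent. The automorphisms lie in the anharmonic group, so they agree. The composite of the two bijections therefore lies in the Klein four-group, and $C$ is some (M$_\tau$).

\emph{Type III.} Let $V'$ be the graph of $x_{BA}(\bar\xi)$. Replace the element of $A$ in each member of $G_0$ by one fixed element of $A$. This changes $\bar f_\lambda$ by a unit, and our relation becomes a stress at $V'$. Its support is sparse by Lemma~\ref{lem:G}. The polytope $Q_V$ is a facet of $Q_{V'}$, and $V'$ has a basis inside $B$. So for small $\epsilon>0$, the point $a$ with coordinates $\frac13-2\epsilon$ on $A$ and $\frac13+\epsilon$ on $B$ is interior to $Q_{V'}$. Lemma~\ref{lem:inequality} shows that the link does not occur. As $G_0$ supports no stress, there is no relation.

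\emph{Type I.} For the matching $12|34|56$ the determinant is, up to a unit, the function $\kappa=p_{123}p_{456}-p_{124}p_{356}$ on $\Gr(3,6)$. It vanishes when the three lines are concurrent. This holds for both weights, since duality preserves $\kappa$ up to sign. By Lemma~\ref{lem:G}, the collinear triples coming from $G_0$ meet each pair of each matching that occurs. We claim that their differentials and the $d\kappa$ of at most two \emph{distinct} matchings are independent. It then follows that $C$ consists of two links with the same matching, which is (B).

Suppose that there is one matching, or two with no common pair. For each, adjoin its point of concurrency $o$ to the six points, with the three triples $oij$. A dependence would give a stress with sparse support on $m=7$ or $8$ points. At most two of these points coincide, since a point of $B$ lies on at most two three-point lines. At most $m-3$ of them are collinear. So the barycenter is interior to the matroid polytope. As $9/m>1$, this contradicts Lemma~\ref{lem:inequality}.

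Otherwise the matchings are $12|34|56$ and $12|35|46$. No three of $3,4,5,6$ are collinear, or else two of them would lie on the line $12$. So this line joins two diagonal points of the quadrangle $3456$. The possible triples are $136,145,236,245$. The third diagonal point is not on the line $12$, so each of $1,2$ lies in at most one of them. Moving only the points $1$ and $2$ now shows independence.
\end{proof}

In types IV--VI we have $N_0=\emptyset$, and the function $\varphi$ of a link of weight $IJ$ involves only matrices $x_\psi$ with $N_\psi=\emptyset$. Indeed, every set of weight $IK$ or $KJ$ is adjacent to a member of the link. The only other off-diagonal possibility is the middle step of a shortest path through all four blocks in type VI. That step is primitive and $x_\psi$ is a scalar, so $N_\psi=\emptyset$ again.

Write our relation in terms of the $d\varphi$, the $d\bar f_D$, and the other members of $G$, omitting one member of each link. If one of these other members occurred, take one of largest degree, say of weight $\chi$. Then the $dx_\chi$-component would be nonzero. So the relation is a relation among the $d\varphi$ and the $d\bar f_D$ alone. Note also that the weight of a link is not primitive in these types, because its linear forms have no common zero other than $0$.

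\begin{proposition}\label{prop:three}
In types IV and V, the relation lifts.
\end{proposition}

\begin{proof}
We use only off-diagonal components, so we may set the diagonal matrices to zero. Let $K$ be the third block for a link of weight $IJ$. Then $IK$ and $KJ$ are primitive, and $\varphi$ is a bilinear form in the two-dimensional vectors $x_{IK}$ and $x_{KJ}$.

In type V, these vectors are functions on $I$ and $K$ modulo constants. Up to a scalar,
\[
\bar f_{ii'k}=x_{IJ}(i)-x_{IJ}(i')-\big(x_{IK}(i)-x_{IK}(i')\big)x_{KJ}(k),
\]
and so $\varphi=\pm\det(\one,x_{IK},x_{KJ}\circ\pi)$. In type IV, $x_{IK}$ is a vector in $V_K^*$, and $x_{KJ}$ is a function on $K$ modulo linear functions. Here $\varphi=(\ell_F-\ell_{F'})(x_{IK})$ up to a scalar, where $\ell_F$ is the linear function that agrees with $x_{KJ}$ on $F$. In both types $\varphi$ is nondegenerate, so its vanishing identifies two projective lines. In type IV, this identification sends the indicator function of $k\in K$ to the partner of $k$ in the partition $F|F'$.

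Each $\bar f_D$ is the determinant of two vectors $x_\psi$, at least one of which has primitive weight. So $d\bar f_D$ involves the differential of the other. If $D\in C$, this term must cancel against a link, so both weights are primitive. Hence each function in our relation involves the differentials of both of its vectors. View the vectors as vertices and the functions as edges. Then $C$ is a cycle, and the composite of the identifications around it has derivative $1$ at a fixed point.

In type IV, the only cycle consists of the links of weights $IJ$ and $JI$ together with the sets $I\cup J$ and $K$. The composite permutes the four points of $K$, so it is the identity. Thus the two partitions agree, and $C$ is (B).

In type V, a cycle through $D=I$ would continue with the links of weights $KJ$ and $JK$. The other possible edges at $x_{KI}$ are $D=K$, which is not isolated, and a link of weight $JI$, which is primitive. So no such cycle exists. Hence $C$ consists of links of weights $IJ$, $JK$ and $KI$. The composite of their three bijections acts trivially on $\PP(\CC^I/\CC\one)$, so it is the identity and $C$ is (P).
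\end{proof}

\begin{proposition}\label{prop:four}
In type VI, the relation lifts.
\end{proposition}

\begin{proof}
We write $i,j,k,l$ for the four blocks. Choose the coordinates so that the two vectors of block $i$ are $e_i\pm\sum_jX_{ij}e_j$. Let $\cU'\subset\cU$ be the locus where all $x_{ii}$ vanish. Rescaling the vectors by $1\pm\eta_i$ replaces $X$ by $(\eta+X)(1+\eta X)^{-1}$, where $\eta$ is diagonal. This defines a map $\mathbb A^4\times\cU'\to\cU$ near $(0,\bar\xi)$. It is \'etale there, and it pulls $f_\lambda$ back to a unit times $f_\lambda|_{\cU'}$. So we may check \eqref{eq:ideal} on $\cU'$.

On $\cU'$, the difference of the two suitably signed Pl\"ucker coordinates of a link of weight $ij$, and the coordinate of $D=i\cup j$, are constant multiples of
\[
X_{ik}X_{kj}\pm X_{il}X_{lj}\qquad\text{and}\qquad X_{ik}X_{jl}-X_{il}X_{jk}.
\]
Dividing by the appropriate powers of $t$ gives binomials $b$ that vanish at $\bar\xi$. We have a minimal relation among their differentials, and we must show that one of them lies in the ideal of the others.

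The two terms of $b$ are either both nonzero or both zero at $\bar\xi$. In the first case, $d\bar b$ involves only the differentials of coordinates that are nonzero at $\bar\xi$. In the second, it involves only those of coordinates that vanish there. By minimality, all our binomials are of the same kind.

A binomial of the first kind is a unit times $u-1$, where $u$ is a signed Laurent monomial with $u(\bar\xi)=1$. A dependence among the $d\log u$ gives a nontrivial multiplicative relation among the $u$. In characteristic $0$, this proves the claim.

Consider the second kind. If exactly one block $k$ lies between $i$ and $j$, then $ik$ and $kj$ are primitive, and we put $y_{ij}=x_{ij}/(x_{ik}x_{kj})$. These functions are part of a coordinate system. It suffices to show that each $b$ is a unit times a linear form in them with constant coefficients.

For a link of weight $ij$, take a shortest path from $i$ to $j$ with primitive steps. If it had two steps, $b$ would be of the first kind. So it is $i\to k\to l\to j$, and $b=x_{ik}x_{kl}x_{lj}(y_{kj}\pm y_{il})$.

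For $D=i\cup j$, we may assume that $\delta_{ik}+\delta_{jl}\le\delta_{il}+\delta_{jk}$ and $x_{ik}(\bar\xi)=0$. Up to transposition, $j$ lies between $i$ and $k$. The triangle inequality then forces equality above, and shows that $j$ lies between $i$ and $l$. So $ij$ is primitive. If $jk$ and $jl$ are primitive too, then $b=x_{ij}x_{jk}x_{jl}(y_{ik}-y_{il})$. Otherwise, up to exchanging $k$ and $l$, the path $i\to j\to k\to l$ is shortest. Its steps are primitive, so $d\bar b$ involves $dx_{il}$. No link of the second kind involves $x_{il}$. The only other determinant containing it also contains the unit $x_{ij}x_{kl}$, so it is not of the second kind. Hence this $b$ does not occur in the relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $(3,9)$ and $(4,8)$, combine Propositions~\ref{prop:criterion}, \ref{prop:connected}, \ref{prop:two}, \ref{prop:three} and~\ref{prop:four}. Lemma~\ref{lem:monotone} then gives $(3,n)$ for $n\le9$. The case $d=2$ is in \cite{Tevelev}, and the others follow by duality.
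\end{proof}

\section{Singularities for higher Grassmannians}\label{sec:higher}

We use Construction~\ref{con:chart} with two uniform blocks $A,B$ and $\delta_{AB}=\delta_{BA}=1$. The weight in the next lemma is modeled on those used in \cite{Corey,CL2}.

\begin{lemma}\label{lem:singular}
Let $\bar\xi\in\cU(\CC)$ be a point with $x_{AA}=x_{BB}=0$. Let $S=\{\lambda\mid\bar f_\lambda(\bar\xi)=0\}$, and let $Y\subset\cU_\CC$ be the scheme defined by these $\bar f_\lambda$. If $Y$ is singular and of codimension $|S|$ at $\bar\xi$, then $\Gr_0(d,n)$ has a singular initial degeneration.
\end{lemma}

\begin{proof}
Let $\omega$ be the indicator function of $S$. Near $\bar\xi$, the functions $t$ and $f_\lambda$, $\lambda\in S$, form a regular sequence. So $\cO[f_\lambda/t]=\cO[z_\lambda]/(tz_\lambda-f_\lambda)$. Over a neighborhood of $\bar\xi$, the special fiber of $\cX$ is therefore $Y\times\GGm^S$.
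\end{proof}

\begin{example}\label{ex:410}
Let $(d,n)=(4,10)$, with two blocks of rank two given by the points
\[
(a_1,\dots,a_5)=(0,y',\infty,z',1),\qquad(b_1,\dots,b_5)=(0,y,\infty,z,1)
\]
of $\PP^1$. Identify the relations among the vectors of $B$ with binary quadratic forms, so that the relation on $B\setminus\{j,k\}$ is the form $q_{jk}$ with roots $b_j,b_k$. The matrix $x_{BA}$ is a linear map $u$ from this space to $V_A^*$. The function $\bar f_\lambda$ for $\lambda=a_i\cup(B\setminus\{j,k\})$ is a unit times $\det(a_i,u(q_{jk}))$. For $\lambda=B\setminus j$, it vanishes when all $u(q_{jk})$ are parallel. Impose the six conditions
\[
u(q_{12}),u(q_{34})\parallel a_2,\qquad u(q_{23}),u(q_{45})\parallel a_4,\qquad u(q_{25})\parallel a_3,\qquad u(q_{14})\parallel a_1,
\]
and the six obtained by exchanging $A$ and $B$.

Use the coordinate $\rho=(a-y')/((1-y)(a-z'))$ on the line of $A$. The first five conditions determine $u$ up to a scalar. It sends the form with roots $b,b'$ to the point
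\[
\rho=\frac{bb'-z(b+b')+yz}{bb'-y(b+b')+y(z+1)-z}.
\]
The values at $q_{13},q_{14},q_{15},q_{24},q_{25},q_{35}$ are
\[
\frac zy,\quad z,\quad 1,\quad\frac z{1-y},\quad\frac1{1-y},\quad\frac{1-z}{1-y}.
\]
So the sixth condition is $y'=zz'(1-y)$, and its mirror image is $y=zz'(1-y')$. Where $x_{AB}$ and $x_{BA}$ are nonzero, the twelve conditions thus define a scheme of codimension $12$ that is smooth over
\[
(y-y')(1-y-y')=0.
\]
It is singular at $y=y'=\frac12$, $z=z'=-1$. At this point $a_1,\dots,a_5$ have coordinates $\rho=-1,0,2,\infty,\frac12$, while $q_{13},q_{15},q_{24},q_{35}$ map to $-2,1,-2,4$. So no other $\bar f_\lambda$ vanishes, and Lemma~\ref{lem:singular} applies.
\end{example}

\begin{example}\label{ex:510}
Let $(d,n)=(5,10)$. Let $A$ consist of four points of $\PP^1$, and $B$ of six points $b_j\in\PP^2$. The relations $r_i$ on the sets $A\setminus i$ have the same cross-ratio as $A$. The matrix $x_{AB}$ is a linear map $u$ from their span to $V_B^*$. Up to units, $\bar f_\lambda$ is $\det(u(r_i),b_j,b_k)$ for $\lambda=(A\setminus i)\cup jk$, and $\det(u(r_1),u(r_2),b_j)$ for $\lambda=A\cup j$. The complementary sets have the same description in terms of $x_{BA}$ and the Gale dual configuration $b^*$.

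Require that $u(r_1)$ lie on the lines $12$ and $34$, that $u(r_2)$ lie on $23$ and $56$, that $u(r_3)$ lie on $25$, and that $u(r_4)$ lie on $36$. Impose the six complementary conditions as well. The first five conditions determine $u$ up to a scalar. The sixth says that the cross-ratio of $A$ is
\[
\rho(b)=\pm\frac{p_{125}\,p_{234}\,p_{236}\,p_{356}}{p_{123}\,p_{235}\,p_{256}\,p_{346}}.
\]
So near the point chosen below, the twelve conditions define a scheme that is smooth over the locus $\rho(b)=\rho(b^*)$ in $\Gr_0(3,6)$. It has codimension $12$ if this locus is a hypersurface.

Put $m_1=p_{125}p_{146}p_{234}p_{356}$ and $m_2=p_{125}p_{134}p_{236}p_{456}$. Let $m_1',m_2'$ be the products over the complementary triples. Six points on a conic are self-dual, which fixes the sign in $\rho(b)/\rho(b^*)=m_1m_2/(m_1'm_2')$. Expanding shows that $m_1-m_1'=m_2-m_2'$. This is the classical equation $\Theta$ for six points on a conic. Our locus is therefore
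\[
\Theta\cdot(m_1+m_2')=0.
\]
For $b_j=(1,z_j,z_j^2)$, the second factor is a unit times
\[
(z_3-z_1)(z_6-z_2)(z_5-z_4)+(z_6-z_1)(z_4-z_2)(z_5-z_3).
\]
So the locus is a hypersurface, and it is singular at $z=(-6,1,-2,3,-1,2)$, where both factors vanish.

At this point the image of $u$ is the line on which the middle coordinate vanishes. It contains no $b_j$, and it meets the line $jk$ at $(1,0,-z_jz_k)$. We have
\[
z_1z_2=z_3z_4=-6,\quad z_2z_3=z_5z_6=-2,\quad z_2z_5=-1,\quad z_3z_6=-4,
\]
and the other nine products lie in $\{-18,-12,-3,2,3,6,12\}$. The same holds for $b^*\cong b$. So no other $\bar f_\lambda$ vanishes, and Lemma~\ref{lem:singular} applies.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By duality, assume $d\le n-d$. Then $d=3$ and $n\ge12$, or $d=4$ and $n\ge10$, or $d\ge5$. The variety $\Gr_0(3,12)$ has a singular initial degeneration by \cite[Theorem~7.10]{CL2}. So do $\Gr_0(4,10)$ and $\Gr_0(5,10)$, by Examples~\ref{ex:410} and~\ref{ex:510}. Now apply Lemma~\ref{lem:monotone}.
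\end{proof}

For the three remaining pairs we have $d^2/n<d-2$. Lemma~\ref{lem:inequality} at the barycenter then places no restriction on stresses with sparse support, so our proof of Theorem~\ref{thm:A} does not extend to them.

\begin{question}
Are $\Gr_0(3,10)$, $\Gr_0(3,11)$ and $\Gr_0(4,9)$ sch\"on?
\end{question}

\end{document}
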